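\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Mazur-Ulam property for local-GL-spaces]{A SHORT PROOF OF THE MAZUR-ULAM PROPERTY\\ FOR LOCAL-GL-SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tan, Huang and Liu that every
local-GL-space has the Mazur-Ulam property. We show directly that a surjective
isometry between the unit spheres preserves all linear relations. The only tools
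are the triangle inequality and the variance of the binomial distribution; in
particular, the Mazur-Ulam theorem is not used. As an application, we obtain the
same property for lush spaces without any separable reduction.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Mazur and Ulam \cite{MU}, an isometry of one real normed space
onto another is affine. Tingley \cite{Ti} asked in 1987 whether it is enough to
know the isometry on the unit sphere.

\begin{problem}\label{pr}
Is every surjective isometry between the unit spheres of two real Banach spaces
the restriction of a linear isometry between the spaces?
\end{problem}

\noindent The following terminology is due to Cheng and Dong \cite{CD}.

\begin{definition}
A Banach space $E$ has the \emph{Mazur-Ulam property} (MUP) if each isometry of
its unit sphere onto the unit sphere of an arbitrary Banach space $F$ extends to
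a linear isometry of $E$ onto $F$.
\end{definition}

Kadets and Mart\'{\i}n \cite{KM} established the MUP for finite-dimensional
polyhedral spaces. Tan, Huang and Liu \cite[Theorem 3.7]{THL} proved it for
local-GL-spaces, a class which contains the lush spaces of \cite{BKMW}. Their
proof has three stages. First, for an isometry $T$ between the spheres, they
obtain $\|T(x)-\lambda T(y)\|\ge\|x-\lambda y\|$ for $\lambda\geq0$, by means of
four auxiliary points and a norming functional on the target space. Next, an
argument with chords of the unit ball turns this inequality into an equality.
Finally, the Mazur-Ulam theorem is applied to the radial extension of $T$.

The class was studied further by Hardtke \cite{Har} and by Kadets and Zavarzina
\cite{KZ}. Hatori \cite[Section 5]{Hat} gave a related criterion for the MUP in
terms of exact distances to maximal faces; it rests on the theorem of Cheng, Dong
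and Tanaka that $T$ preserves such faces. Recently, a preprint of OpenAI
\cite{OAI} answered Problem \ref{pr} affirmatively for all real Banach spaces.
That proof uses ultrapowers, Darbo's fixed-point theorem and a series of chord
estimates, and it too ends with the Mazur-Ulam theorem.

In this paper, we prove the theorem of Tan, Huang and Liu without using any of
these results, and without first showing that the radial extension preserves
distances. If a convex combination $\sum a_ix_i$ of unit vectors vanishes, the
triangle inequality gives
\[
\sum a_i\|w-T(x_i)\|\ge\|w\|
\]
for every $w$ in the target space, and this forces $\sum a_iT(x_i)=0$. Thus $T$
preserves linear relations, and so it extends linearly.

Two ingredients are borrowed. The choice of points in a slice in Lemma \ref{far}
comes from the proof of \cite[Proposition 3.1]{THL}. The displayed inequality says
that $0$ is a mean of the points $T(x_i)$ in the metric sense of Doss \cite{Do}
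(see also \cite{TM}). It is known that in a Banach space this mean is the usual
one, a fact due, as far as we know, to Bru, Heinich and Lootgieter \cite{BHL}. We
prove the case we need in Proposition \ref{mean}. Our contribution is to apply it
to isometries of spheres, where it replaces the norming functional, the chord
argument and the Mazur-Ulam theorem at once.

All spaces below are real and nonzero. We write $B_E$, $S_E$ and $E^*$ for the
closed unit ball, the unit sphere and the dual of $E$. For $f\in S_{E^*}$ and
$0<\delta<1$, the corresponding \emph{slice} of $B_E$ is
\[
S(f,\delta)=\{x\in B_E: f(x)>1-\delta\}.
\]
In a convex combination $\sum_{i=1}^n a_ix_i$, it is understood that $a_i\ge0$
and $\sum_{i=1}^n a_i=1$.

\section{Generalized-lush spaces}

In this section we recall the definitions from \cite{THL} and draw from them the
one consequence that we need.

\begin{definition}
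Let $E$ be a Banach space.
\begin{enumerate}
\item $E$ is a \emph{generalized-lush space} (GL-space) if, given $z\in S_E$ and
$0<\delta<1$, some slice $S=S(f,\delta)$ contains $z$ and satisfies
\[
\dist(x,S)+\dist(x,-S)<2+\delta\qquad\text{for all }x\in S_E.
\]
\item $E$ is a \emph{local-GL-space} if each of its separable subspaces is
contained in a subspace of $E$ which is a GL-space.
\end{enumerate}
\end{definition}

\noindent Clearly a GL-space is a local-GL-space.

\begin{lemma}\label{far}
Let $E$ be a local-GL-space, and let $\sum_{i=1}^n a_ix_i=0$ be a convex
combination of points of $S_E$. For every $z\in S_E$ and $0<\varepsilon<1$ there
are $v_1,\dots,v_n\in S_E$ such that
\[
\|z-v_i\|>2-\varepsilon\ \text{ for all } i
\qquad\text{and}\qquad
\sum_{i=1}^n a_i\|x_i-v_i\|<1+\varepsilon.
\]
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/3$. In a GL-subspace containing $z,x_1,\dots,x_n$, take a
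slice $S=S(f,\delta)$ such that
\begin{equation}\label{slice}
z\in S\quad\text{and}\quad
\dist(x_i,S)+\dist(x_i,-S)<2+\delta\ \text{ for all } i.
\end{equation}
Since $\dist(x_i,S)\ge1-\delta-f(x_i)$, some point of $-S$ is at distance less
than $1+f(x_i)+2\delta$ from $x_i$. Normalizing this point moves it by less than
$\delta$ and keeps it in $-S$. We obtain a unit vector $v_i\in-S$ with
\[
\|x_i-v_i\|<1+f(x_i)+\varepsilon.
\]
As $\sum a_if(x_i)=0$, averaging gives the second assertion. The first holds
because $\|z-v_i\|\ge f(z)-f(v_i)>2-2\delta$.
\end{proof}

\section{The Mazur-Ulam property for local-GL-spaces}

We first prove the metric description of the mean mentioned in the introduction.

\begin{proposition}\label{mean}
Let $m=\sum_{i=1}^n a_iy_i$ be a convex combination in a normed space $F$. If
\[
\sum_{i=1}^n a_i\|w-y_i\|\ge\|w\|\qquad\text{for all }w\in F,
\]
then $m=0$.
\end{proposition}

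\begin{proof}
Draw indices from $\{1,\dots,n\}$ independently, taking $i$ with probability
$a_i$, and let $Z_k$ be the sum of the vectors $y_i$ given by the first $k$ draws,
with $Z_0=0$. The hypothesis, applied at the point $w-Z_{k-1}$, yields
\[
\mathbb E\|w-Z_k\|\ge\mathbb E\|w-Z_{k-1}\|\ge\dots\ge\|w\|
\qquad\text{for all }w\in F.
\]
Now $Z_k=\sum N_iy_i$, where $N_i$ counts the occurrences of $i$ in the first $k$
draws. It has mean $ka_i$ and variance $ka_i(1-a_i)\le k$, so
$\mathbb E|ka_i-N_i|\le\sqrt k$. Taking $w=km$, we get
\[
k\|m\|\le\mathbb E\Big\|\sum_{i=1}^n(ka_i-N_i)y_i\Big\|
\le\sqrt k\,\sum_{i=1}^n\|y_i\|.
\]
Since $k$ is arbitrary, $m=0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Tan, Huang and Liu]\label{main}
Every local-GL-space has the MUP.
\end{theorem}

\begin{proof}
Let $E$ be a local-GL-space, $F$ a Banach space and $T:S_E\to S_F$ a surjective
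isometry. Let $\sum_{i=1}^n a_ix_i=0$ be a convex combination of points of $S_E$.
We claim that
\begin{equation}\label{key}
\sum_{i=1}^n a_i\|w-T(x_i)\|\ge\|w\|\qquad\text{for all }w\in F.
\end{equation}
Since $T$ is onto, we can write $w=rT(z)$ with $r=\|w\|$ and $z\in S_E$. Given
$0<\varepsilon<1$, take $v_1,\dots,v_n$ from Lemma \ref{far}. For unit vectors
$p$ and $q$, the identity $rp-q=(r+1)(p-q)-(p-rq)$ shows that
$\|rp-q\|\ge(r+1)(\|p-q\|-1)$. With $p=T(z)$ and $q=T(v_i)$, this gives
$\|w-T(v_i)\|\ge(r+1)(1-\varepsilon)$. Hence
\begin{align*}
\sum_{i=1}^n a_i\|w-T(x_i)\|
&\ge\sum_{i=1}^n a_i\big(\|w-T(v_i)\|-\|x_i-v_i\|\big)\\
&\ge(r+1)(1-\varepsilon)-(1+\varepsilon),
\end{align*}
and \eqref{key} follows on letting $\varepsilon\to0$.

By Proposition \ref{mean}, $\sum a_iT(x_i)=0$. In particular, the relation
$\frac12x+\frac12(-x)=0$ gives $T(-x)=-T(x)$ for $x\in S_E$. After absorbing signs
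into the vectors and rescaling, we see that $\sum c_ix_i=0$ implies
$\sum c_iT(x_i)=0$ for arbitrary $c_i\in\mathbb R$ and $x_i\in S_E$. Therefore
\[
\widetilde T\Big(\sum c_ix_i\Big)=\sum c_iT(x_i)
\]
is a well-defined linear map from $E$ to $F$ which extends $T$. It maps $S_E$
onto $S_F$, so it is a surjective isometry.
\end{proof}

\begin{remark}
The proof uses less than the fact that $T$ is an isometry. It is enough that
$T:S_E\to S_F$ is onto and nonexpansive, and that $\|T(z)-T(v)\|\to2$ as
$\|z-v\|\to2$ for each fixed $z\in S_E$. Indeed, the lower bound for
$\|w-T(v_i)\|$ then still tends to $r+1$ as $\varepsilon\to0$.
\end{remark}

The principal application in \cite{THL} concerns lush spaces. Recall that $E$ is
\emph{lush} if, given $z,x\in S_E$ and $0<\eta<1$, some slice $S=S(f,\eta)$
contains $z$ and satisfies $\dist(x,\operatorname{co}(S\cup-S))<\eta$. In
\cite{THL} these spaces are shown to be local-GL-spaces by a separable reduction
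and a structure theorem for separable lush spaces. Since \eqref{slice} involves
only finitely many points, we can do without both. The device of adding up the
chosen points is taken from the proof of \cite[Proposition 2.2]{THL}.

\begin{corollary}
Every lush space has the MUP.
\end{corollary}

\begin{proof}
The hypothesis on $E$ entered the proof of Theorem \ref{main} only through
\eqref{slice}. So let $E$ be lush, and fix $z,x_1,\dots,x_n\in S_E$ and
$0<\delta<1$. Choose $0<\eta<\delta/2$ with $(1-\eta)^n(2n+1)>2n+1-\delta$, and
put $z_0=z$.

Given $z_{i-1}\ne0$, lushness provides a slice $S_i=S(f_i,\eta)$ containing
$z_{i-1}/\|z_{i-1}\|$, together with $u_i\in S_i$ and $v_i\in-S_i$ such that
$\dist(x_i,[u_i,v_i])<\eta$; here we use that $S_i$ is convex. Put
$z_i=z_{i-1}+u_i-v_i$. Then
\[
\|x_i-u_i\|+\|x_i-v_i\|<2+\delta,\qquad
\|z_i\|\ge f_i(z_i)\ge(1-\eta)(\|z_{i-1}\|+2).
\]
By induction, $\|z_n\|\ge(1-\eta)^n(2n+1)>2n+1-\delta$. Take $f\in S_{E^*}$ with
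$f(z_n)=\|z_n\|$. As $z_n$ is the sum of the $2n+1$ vectors $z,u_i,-v_i$ of $B_E$,
all of them lie in $S=S(f,\delta)$. This slice satisfies \eqref{slice}.
\end{proof}

For an arbitrary Banach space $E$, the inequality \eqref{key} is necessary for $T$
to extend linearly, by the triangle inequality, and the last paragraph of the
proof of Theorem \ref{main} shows that it is sufficient. By \cite{OAI} it
therefore always holds, which suggests the following.

\begin{question}
Is there a direct proof of \eqref{key} for arbitrary Banach spaces which needs no
fixed-point theorem?
\end{question}

\end{document}
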